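# Quench Dynamics in Bose Condensates without a Bath: Damping and Equilibration from the Many-Body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the density correlations of an isolated Bose condensate after an interaction quench, with no Bogoliubov truncation and no external bath. The gas is three dimensional, has any fixed temperature $0<T<T_c$, and starts in its exact interacting Gibbs state. The interaction is a contact potential restricted to long wavelengths (a Kac limit). For arbitrary repulsive initial and final couplings we prove that the structure factor is $S_f+(S_i-S_f)\phi(t)^2$, up to an error that vanishes as a power of the system size. The function $\phi$ is explicit and decays exponentially, and the bound holds over a diverging number of damping times. The thermal cloud thus acts as the bath, with no adjustable parameter. At weak coupling we recover the Szépfalusy–Kondor damping rate and compute the advance of the first extremum of the Sakharov oscillations.

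---

A sudden change of the interaction strength in a Bose condensate launches sound waves whose interference makes the structure factor oscillate. These Sakharov oscillations were observed by Hung, Gurarie and Chin [1]. They last forever in Bogoliubov theory [2], but they are damped in the experiment. Rançon, Hung, Chin and Levin [3] accounted for this by coupling the Bogoliubov Hamiltonian to a Caldeira–Leggett bath [4]. Solving the resulting quadratic model, they obtained correlation functions that relax to equilibrium. The bath was postulated, its strength was fitted, and the origin of the dissipation was left open.

Microscopic treatments of the quench have since been based on kinetic equations for quasiparticles [5,6]. In equilibrium, the damping of sound by thermal atoms has been computed in the random phase approximation (RPA) [7,8] and by the golden rule [9,10]. These approaches truncate the dynamics without bounding what is discarded.

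Rigorous results for a gas with a macroscopic thermal cloud address other regimes. The Gibbs state is known in detail for a coupling weaker than ours by a factor $N^{-2/3}$ [11]. In the dynamical result of Ref. [12] the cloud moves freely, and Ref. [13] treats equilibrium time correlations in a classical-field limit. The Vlasov limit of quantum dynamics [14] concerns mean densities. Fluctuations around the Vlasov equation have been controlled for classical particles [15].

In this paper we remove both the bath and the quadratic approximation of Ref. [3], in a limit where the damping is of order one. The response function we obtain is that of the Hartree RPA [7,8], and the form of the answer is Onsager's regression law for a Gaussian variable. The new result is that these describe the exact $N$-body evolution from the interacting condensed Gibbs state, with a bound on the error. To our knowledge, this is the first proof that Sakharov oscillations are damped and equilibrate in a closed Bose condensate.

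We set $\hbar=k_B=1$ and consider $N$ bosons in a periodic cube of volume $V=L^3$. The density $n=N/V$ and temperature $T=1/\beta$ are fixed, with
$$n_0=n-\zeta(3/2)\lambda^{-3}>0,\qquad \lambda=(2\pi/mT)^{1/2}.$$
We write $v=\sqrt{T/m}$ and $\epsilon_p=p^2/2m$. The Hamiltonian is
$$H_g=H_0+gW,\qquad H_0=\sum_j\frac{p_j^2}{2m},\qquad W=\frac12\sum_{q\in\mathcal Q}X_q^\dagger X_q,\qquad X_q=\frac1{\sqrt V}\sum_je^{-iq\cdot x_j}.\tag{1}$$
Here $\mathcal Q$ is the set of lattice momenta with $0<|q|\le2\pi K/L$, and
$$1\le K\le\kappa,\qquad \kappa=L^{1/160}.$$
Up to a constant, $gW$ is a contact interaction with a momentum cutoff, of range $L/K$. The number of interacting modes is $M=|\mathcal Q|\le C\kappa^3$. Constants $C,c>0$ depend only on $m,n,T$ and the two couplings, and $L$ is taken large.

Let $\Gamma_g=e^{-\beta H_g}/Z_g$, with expectation $\langle\cdot\rangle_g$. The gas starts in $\Gamma_i$, at coupling $g_i>0$, and evolves with $H_f$, at coupling $g_f>0$. Its state at time $t$ is $\Gamma(t)$. Fix $k\in\mathcal Q$ and put $X=X_k$ and $X^g(t)=e^{iH_gt}Xe^{-iH_gt}$. We study
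$$C_k(t,s)=n^{-1}\langle X^f(t)^\dagger X^f(s)\rangle_i,\qquad S_k(t)=C_k(t,t).\tag{2}$$

The equations of motion involve the operators
$$F(q,y)=\frac1V\sum_pe^{-iy\cdot(p+q/2)}a_p^\dagger a_{p+q},\qquad y\in\mathbb R^3.$$
They satisfy $\|F\|\le n$, $X_q=\sqrt VF(q,0)$, and
$$e^{iH_0t}F(q,y)e^{-iH_0t}=F(q,y+qt/m),\qquad [X_{q'},\sqrt VF(q,y)]=-2i\sin\tfrac{q'\cdot y}2\,F(q+q',y).\tag{3}$$
We measure $F$ from its ideal-gas value by setting
$$Y(q,y)=F(q,y)-\delta_{q0}\,n_1(y),\qquad n_1(y)=n_0+\lambda^{-3}\sum_{j\ge1}j^{-3/2}e^{-mTy^2/2j}.$$
Let $y_t=kt/m$. Then $U(t)=\sqrt VF(k,y_t)$ is the free evolution of $X$. With $\chi_0(t)=(k\cdot y_t)\,n_1(y_t)$, Eq. (3) gives $i[W,U(t)]=-\chi_0(t)X+\mathcal E(t)$, where
$$\mathcal E(t)=-\sum_{q\in\mathcal Q}\sin\tfrac{q\cdot y_t}2\,\{X_q,Y(k-q,y_t)\}+\big(k\cdot y_t-2\sin\tfrac{k\cdot y_t}2\big)n_1(y_t)X.\tag{4}$$
Differentiating $e^{iH_gs}U(t-s)e^{-iH_gs}$ in $s$ and integrating yields the exact equation
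$$X^g(t)+g(\chi_0*X^g)(t)=U(t)+g\int_0^t\!ds\;e^{iH_gs}\mathcal E(t-s)e^{-iH_gs},\tag{5}$$
where $(h_1*h_2)(t)=\int_0^th_1(t-s)h_2(s)ds$. This is a Langevin equation with memory kernel $\chi_0$ and noise $U$, plus a nonlinear remainder.

Define the relaxation function $\phi_g$, even in $t$, by
$$\phi_g+g\,\chi_0*\phi_g=1\qquad(t\ge0).\tag{6}$$
It depends on $k$ and $t$ only through $u=|k|vt$, because
$$g\chi_0\,dt=[\alpha u+\sigma G(u)]\,du,\qquad \alpha=\frac{gn_0}T,\qquad \sigma=\frac g{T\lambda^3},\qquad G(u)=u\sum_{j\ge1}j^{-3/2}e^{-u^2/2j}.$$
Our central result is the following.

**Theorem.** *Let $S_{i,f}=T/(ng_{i,f})$. For all $1\le K\le\kappa$, $k\in\mathcal Q$ and $0\le t,s\le\kappa/(|k|v)$,*
$$\big|C_k(t,s)-S_f\,\phi_f(t-s)-(S_i-S_f)\,\phi_f(t)\phi_f(s)\big|\le C/\kappa.\tag{7}$$
*Moreover $|\phi_f(t)|\le Ce^{-c|k|v|t|}$, and at all times the condensate density differs from $n_0$ by at most $C\kappa^{-36}$.*

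We first solve the linear part of Eq. (5).

**Lemma 1.** *For each $g>0$, $\phi_g$ and $d\phi_g/du$ decay exponentially in $u$. The inverse of $1+g\chi_0*$ is $1+\dot\phi_g*$, and it is bounded in the supremum norm uniformly in $k$.*

*Proof.* Poisson summation over $j$ gives
$$G(u)=\sqrt{2\pi}+r(u),\qquad r(u)=2\sqrt{2\pi}\sum_{l\ge1}e^{-u\sqrt{2\pi l}}\cos(u\sqrt{2\pi l}).$$
Also, $G$ is smooth on $[0,\infty)$ and $G(0)=0$. Hence, with Laplace transforms taken in $u$, the function $\mathcal D(z)=1+\alpha/z^2+\sigma\hat G(z)$ is analytic for $\mathrm{Re}\,z\ge-1$, apart from a double pole at $0$. It equals $1+O(|z|^{-2})$ at infinity in this half plane.

For $\mathrm{Re}\,z>0$, transforming the series for $G$ term by term gives
$$\hat G(z)=\sqrt{\frac2\pi}\int_0^\infty\frac{\nu^2\,d\nu}{(e^{\nu^2/2}-1)(z^2+\nu^2)}.\tag{8}$$
So $\mathcal D>0$ for real $z>0$, and $\mathrm{Im}\,\mathcal D\ne0$ elsewhere in the open right half plane. On the imaginary axis, $\mathrm{Im}\,\mathcal D(i\nu)=-\sigma\sqrt{\pi/2}\,\nu/(e^{\nu^2/2}-1)\ne0$. Therefore $\mathcal D$ has no zero in some half plane $\mathrm{Re}\,z\ge-c$.

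By Eq. (6), the transform of $d\phi_g/du$ is $1/\mathcal D-1$. This identifies the inverse, and a shift of contour gives the exponential decay of $d\phi_g/du$. The transform equals $-1$ at $z=0$, so $\phi_g(\infty)=0$. ∎

It remains to bound the remainder in Eq. (5) and to find the statistics of the noise. The difficulty is that $\langle X^\dagger X\rangle_0$ is of order $L^2$ for the lowest modes of the ideal condensate, so the interaction is not a small perturbation of $\Gamma_0$. In addition, a Gronwall estimate would grow exponentially in time. We avoid it by using conserved quantities.

***Trace inequalities.*** For a state $\omega$ we use the seminorm $\|A\|_\omega^2=\omega(A^\dagger A+AA^\dagger)$, written $\|A\|_g$ when $\omega=\Gamma_g$. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

If $\Gamma_g$ has eigenvalues $P_a$, the Duhamel product [16] is
$$(A,B)=\sum_{a,b}\overline{A_{ab}}B_{ab}\,\frac{P_a-P_b}{\ln P_a-\ln P_b}.$$
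It obeys $|(A,B)|\le\|A\|_g\|B\|_g$ and Kubo's identity
$$(A,[B,H_g])=T\langle[B,A^\dagger]\rangle_g.\tag{9}$$
We apply this only to bounded $B$ that preserve the domain of $H_0$ and for which $[B,H_0]$ is bounded relative to $H_0^{1/2}$.

The inequality $(\sqrt P-\sqrt{P'})^2\le\frac14(P-P')\ln(P/P')$ and the $f$-sum rule give $\|[X_q,\Gamma_g^{1/2}]\|_2^2\le\beta nq^2/4m$. The logarithmic mean of $P_a$ and $P_b$ differs from $P_b$ by at most $|\sqrt{P_a}-\sqrt{P_b}|(\sqrt{P_a}+\sqrt{P_b})$. So, for $q\in\mathcal Q$,
$$\|[X_q,\Gamma_g^{1/2}]\|_2\le C\kappa/L,\qquad |(X_q,A)-\langle X_q^\dagger A\rangle_g|\le C(\kappa/L)\|A\|_g.\tag{10}$$

Part (a) of the next lemma uses the standard exterior-power method [17]. Part (b) is a change of measure based on the work distribution of a quench [18].

**Lemma 2.** *Let $H$ and $H'$ be bounded self-adjoint perturbations of $H_0$, with Gibbs states $\Gamma,\Gamma'$ and partition functions $Z,Z'$.*

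*(a) Let $\Phi$ be bounded and self-adjoint, with $e^{s\Phi}$ preserving the domain of $H_0$ for real $s$. If $\mathrm{Re}(e^{s\Phi}He^{-s\Phi})\ge H'$ as quadratic forms for $0\le s\le1$, then $\mathrm{Tr}\,e^\Phi e^{-\beta H}\le\mathrm{Tr}\,e^{\Phi-\beta H'}$.*

*(b) For every projector $P$ and every $R>0$,*
$$\mathrm{Tr}\,P\Gamma\le2e^{\beta R}\frac{Z'}Z\,\mathrm{Tr}\,P\Gamma'+\frac2{R^2}\,\mathrm{Tr}\,(H'-H)^2\Gamma.$$

*Proof.* (a) The operator $\Theta(s)=e^{s\Phi}e^{-s\beta H}$ obeys $\Theta'=(\Phi-\beta e^{s\Phi}He^{-s\Phi})\Theta$. Let $d_1\ge d_2\ge\dots$ be the eigenvalues of $\Phi-\beta H'$. By Ky Fan's principle, for $\psi_1,\dots,\psi_l$ in the domain,
$$\frac d{ds}\ln\|\Theta\psi_1\wedge\dots\wedge\Theta\psi_l\|\le d_1+\dots+d_l.$$
The product of the $l$ largest singular values of $\Theta(1)$ is therefore at most $e^{d_1+\dots+d_l}$, for every $l$. Weak log-majorization implies weak majorization [17], so the trace norm of $\Theta(1)$ is at most $\sum_je^{d_j}$.

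(b) Let $|a'\rangle$ and $|b\rangle$ be eigenvectors of $H'$ and $H$. Put $w=E'_a-E_b$ and $h(w)=\min\{1,e^{-\beta(w-R)}\}$. Split $\Gamma^{1/2}=\Psi_1+\Psi_2$ by multiplying $\langle a'|\Gamma^{1/2}|b\rangle$ by $h$ and by $1-h$, respectively. Since $1-h\le|w|/R$, we have $\|\Psi_2\|_2\le\|(H'-H)\Gamma^{1/2}\|_2/R$. Next,
$$\Psi_1=e^{\beta R/2}(Z'/Z)^{1/2}\,\Gamma'^{1/2}O,\qquad\langle a'|O|b\rangle=e^{-\beta|w-R|/2}\langle a'|b\rangle.$$
The operator $O$ is an average of the unitaries $e^{i\tau(H'-R)}e^{-i\tau H}$ over a Cauchy distribution of $\tau$, so $\|O\|\le1$. The claim follows from $\mathrm{Tr}\,P\Gamma\le2\|P\Psi_1\|_2^2+2\|\Psi_2\|_2^2$. ∎

***The thermal cloud at all times.*** Put $\delta=\kappa^{-36}$ and $I=[\frac12\min(g_i,g_f),\max(g_i,g_f)]$. Let $\hat n_p=a_p^\dagger a_p$, and let $f_p=(e^{\beta\epsilon_p}-1)^{-1}$ for $p\ne0$. Then $f_p\le CL^2$ and $\sum f_p^2\le CL^4$. Comparing the sum with the integral cell by cell gives
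$$V^{-1}\sum_{p\ne0}f_pe^{-iy\cdot p}=n_1(y)-n_0+O\big((\ln L+|y|)/L\big).\tag{11}$$

The canonical state $\Gamma_0$ is the quasi-free state of the nonzero modes with occupations $f_p$, conditioned on $\sum_{p\ne0}\hat n_p\le N$. Since $n_0>0$, Chebyshev's inequality shows that this event has probability at least $1/2$.

Let $b$ be a Hermitian one-body operator on the nonzero modes, with $\|b\|\le1$, and set $A_b=\sum_jb_j-\mathrm{tr}\,bf$. For $|\theta|\le\theta_0=c/L^2$,
$$\langle e^{\theta A_b}\rangle_0\le\frac{2e^{-\theta\,\mathrm{tr}\,bf}}{\det[1-f^{1/2}(e^{\theta b}-1)f^{1/2}]}\le2e^{C\theta^2\,\mathrm{tr}(f+f^2)}\le C.\tag{12}$$
Here we used $-\ln(1-x)\le x+x^2$ for $|x|\le1/2$.

To bound the free energy, condition $\Gamma_0$ on all modes $0<|p|\le2\pi J/L$ being empty, with $J=L^{1/4}\ge K$. Emptying modes only makes the constraint on $N$ more likely. The relative entropy of this trial state with respect to $\Gamma_0$ is thus at most $\sum\ln(1+f_p)\le CJ^3\ln L$, the sum running over the emptied modes.

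The trial state is diagonal in the occupations, and the modes $\pm q$ are empty for $q\in\mathcal Q$. Hence in this state
$$V\langle X_q^\dagger X_q\rangle=\sum_p\langle\hat n_{p+q}(\hat n_p+1)\rangle\le N+2\!\!\sum_{|p|>2\pi J/L}\!\!f_p^2\le N+CL^4/J.$$
The Gibbs variational principle then gives
$$\ln(Z_0/Z_g)\le CL^{3/4}(\ln L+M)\le CL\delta,\qquad g\in I.\tag{13}$$

From now on $\omega$ denotes $\Gamma_i$ or $\Gamma(t)$, with $t$ arbitrary. We use the relative entropy $\mathcal S$, as in the theory of hydrodynamic limits [19]. Initially $\mathcal S(\Gamma_i|\Gamma_0)+\beta g_i\langle W\rangle_i=\ln(Z_0/Z_i)$, and both terms on the left are nonnegative. The combination $\mathcal S(\Gamma(t)|\Gamma_0)+\beta g_f\mathrm{Tr}\,W\Gamma(t)$ is constant, because energy and von Neumann entropy are conserved. Hence $\mathcal S(\omega|\Gamma_0)\le CL\delta$.

Now apply the entropy inequality $\omega(A)\le\mathcal S(\omega|\Gamma_0)+\ln\langle e^A\rangle_0$ to $A=\theta_0|A_b|$. With Eq. (12) and $\|A_b\|\le CV$, this gives
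$$\omega(|A_b|)\le CV\delta,\qquad\omega(A_b^2)\le CV^2\delta.\tag{14}$$
The choice $b=1$ proves the statement about the condensate in the theorem. It also follows that
$$\|Y(q,y)\|_\omega\le C\delta^{1/2}\qquad\text{for all }q\text{ and }|y|\le C\kappa.\tag{15}$$

For $q=0$, Eq. (15) follows from Eqs. (11) and (14) with $b=1$, $\cos(y\cdot p)$ and $\sin(y\cdot p)$. For $q\ne0$, the terms of $VF$ that avoid the zero mode form a combination of two operators $A_b$ with $\mathrm{tr}\,bf=0$. The remaining terms of $F$ are $a_0^\dagger a_q/V$ and $a_{-q}^\dagger a_0/V$, up to phases. Their squared seminorms are at most $C\omega(\hat n_{\pm q}+1)/V$, which is at most $C\delta$ by Eq. (14).

***Equipartition and moment bounds.*** Let $g\in I$. We first show that the low modes are macroscopically empty with overwhelming probability.

Write $W=\frac12\sum_\mu\varrho_\mu^2$, where the $M$ Hermitian operators $\varrho_\mu$ are $\sqrt2\,\mathrm{Re}X_q$ and $\sqrt2\,\mathrm{Im}X_q$, one pair for each $\pm q$. Take $\Phi=\pm\theta_0A_b$ with $b$ diagonal in momentum. Conjugation by $e^{s\Phi}$ leaves $H_0$ unchanged. It maps $\varrho_\mu$ to $\varrho'+i\varrho''$, with $\varrho',\varrho''$ Hermitian and $\|\varrho''\|\le C\theta_0\sqrt V$.

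The real part of $(\varrho'+i\varrho'')^2$ is at least $-\|\varrho''\|^2$, and $M\theta_0^2V\le C$. So Lemma 2(a) applies with $H'=H_0-C$. Together with Eqs. (12) and (13), it gives $\langle e^{\pm\theta_0A_b}\rangle_g\le e^{CL\delta}$.

Use Markov's inequality with $b=1$ and with $b$ the indicator of $0<|p|\le4\pi K/L$. We obtain a projector $\Pi$, a function of the occupations, with $\langle1-\Pi\rangle_g\le e^{-L\delta}$. On its range,
$$|\hat n_0/V-n_0|\le C\delta,\qquad\hat n_p\le CV\delta\quad\text{for }0<|p|\le4\pi K/L.$$

Next, for $q,q'\in\mathcal Q$, let $B_q=a_0^\dagger a_q/\sqrt V$ and define $D_{qq'}$ by
$$[B_q,X_{q'}^\dagger]=\frac{a_0^\dagger a_{q-q'}-a_{q'}^\dagger a_q}V=n_0\delta_{qq'}+D_{qq'}.$$
If $D$ is any $D_{qq'}$ or its adjoint, then $\|D\|\le C$, $\|D\Pi\|\le C\delta^{1/2}$ and $\|[X_{q''},D]\|\le CV^{-1/2}$. Put $\xi=\max_{q\in\mathcal Q}\|X_q\|_g$ and decompose
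$$DX_{q''}\Gamma_g^{1/2}=D[X_{q''},\Gamma_g^{1/2}]+D\Pi\,\Gamma_g^{1/2}X_{q''}+D(1-\Pi)\Gamma_g^{1/2}X_{q''}.$$
By Eq. (10) and $\|X_{q''}\|\le C\sqrt V$, the three terms have Hilbert–Schmidt norms at most $C\kappa/L$, $C\delta^{1/2}\xi$ and $C\sqrt Ve^{-L\delta/2}$. Therefore $\|\{X_{q'},D_{qq'}\}\|_g\le C\delta^{1/2}\xi+C\kappa/L$.

We use this in the commutator
$$[B_q,H_g]=gn_0X_q+\epsilon_qB_q+\frac g2\sum_{q'\in\mathcal Q}\{X_{q'},D_{qq'}\}.$$
Since $\epsilon_q\|B_q\|\le C\kappa^2L^{-1/2}$ and $M\delta^{1/2}\le C\kappa^{-15}$, the last two terms have seminorm at most $C\kappa^{-15}(1+\xi)$. Kubo's identity (9), with $A=X_q$ and $B=B_q$, becomes
$$gn_0(X_q,X_q)=Tn_0+O\big(\kappa^{-15}(1+\xi)^2\big).$$
Take $q$ to be the maximizer and use Eq. (10). This gives $\xi^2\le C+C\kappa^{-15}(1+\xi)^2$, so $\xi\le C$. We have proved equipartition:
$$(X_q,X_q)=T/g+O(\kappa^{-15}),\qquad\|X_q\|_g\le C.\tag{16}$$

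It follows that $\langle W\rangle_g\le CM$. Integrating in $g$ gives $|\ln(Z_g/Z_{g'})|\le CM$ for $g,g'\in I$.

For $g=g_i$ or $g_f$, now take $\Phi=\beta gW/4$, which is a smooth function of the positions. Then
$$\mathrm{Re}(e^{s\Phi}H_ge^{-s\Phi})=H_g-\frac{s^2}{2m}\sum_j|\nabla_j\Phi|^2.$$
By Cauchy–Schwarz, $\sum_j|\nabla_jW|^2\le2nW\sum_{q\in\mathcal Q}q^2\le C\kappa^5L^{-2}W$. So Lemma 2(a) applies with $H'=H_{3g/4}$, and
$$\langle e^{\beta gW/4}\rangle_g\le Z_{g/2}/Z_g\le e^{CM}.$$
In particular $\langle W^2\rangle_i\le CM^2$.

To carry this information to time $t$, apply Lemma 2(b) with $H=H_i$, $H'=H_f$, threshold $g_fR/8$, and $P=e^{iH_ft}\mathbf 1(W>R)e^{-iH_ft}$. Because $\Gamma_f$ is stationary,
$$\mathrm{Tr}\,\mathbf 1(W>R)\Gamma(t)\le e^{CM-cR}+CM^2/R^2.$$
Integrating against $2R\,dR$ up to $\|W\|\le CMV$ gives, at all times,
$$\omega(W^2)\le CM^2\ln L.\tag{17}$$

***Out-of-equilibrium correlation functions.*** We can now bound the remainder in Eq. (5). Let $q\in\mathcal Q$, and let $Y$ be any operator covered by Eq. (15). We have $X_q^\dagger X_q\le W$ as functions, $\|Y\|\le C$, and $\|[Y^\dagger Y,X_q]\|\le CV^{-1/2}$. Commuting $X_q$ to the left and using Cauchy–Schwarz,
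$$\omega(X_q^\dagger Y^\dagger YX_q)\le\omega(W^2)^{1/2}\,\omega\big((Y^\dagger Y)^2\big)^{1/2}+CV^{-1/2}\omega(W)^{1/2}\le C\kappa^4\delta^{1/2}.$$
The same holds for the adjoints, and $\|[X_q,Y]\|\le CV^{-1/2}$. Hence $\|\{X_q,Y\}\|_\omega\le C\kappa^{-7}$.

In the time window of the theorem, $t\le C\kappa L$, $|y_t|\le C\kappa$ and $|q\cdot y_t|\le C\kappa^2/L$. The sum in Eq. (4) has $M\le C\kappa^3$ terms, and the last term of Eq. (4) is $O(\kappa^8/L^3)$. Thus
$$\|\mathcal E(t)\|_\omega\le C\kappa^{-2}/L.\tag{18}$$
The Heisenberg evolution in Eq. (5) merely replaces $\Gamma_i$ by the state at time $s$. So, for $g=g_i$ and $g=g_f$,
$$X^g+g\chi_0*X^g=U+O(1/\kappa)\qquad\text{in }\|\cdot\|_i.\tag{19}$$

The correlation of the noise with $X$ follows from Kubo's identity in the initial state. Take $A=X$ and $B=U(t)$ in Eq. (9). By Eqs. (3) and (15),
$$(X,i[H_i,U])=-2T\sin\tfrac{k\cdot y_t}2\,\langle F(0,y_t)\rangle_i=-T\chi_0(t)+O(\kappa^2\delta^{1/2}/L).$$
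On the other hand, $i[H_i,U]=\dot U-g_i\chi_0X+g_i\mathcal E$. Combining the two with Eqs. (16) and (18),
$$\frac d{dt}(X,U(t))=\chi_0(t)\,[g_i(X,X)-T]+O(\kappa^{-2}/L)=O(\kappa^{-2}/L),$$
where we used $\chi_0\le C\kappa^2/L$. Since $U(0)=X$, we get $(X,U(t))=T/g_i+O(1/\kappa)$ throughout the window.

Take the Duhamel product of Eq. (19), at $g=g_i$, with $X$. Lemma 1 gives $(X,X^i(t))=(T/g_i)\phi_i(t)+O(1/\kappa)$. By Eq. (10) and stationarity,
$$\langle X^i(t)^\dagger X^i(s)\rangle_i=(T/g_i)\,\phi_i(t-s)+O(1/\kappa).\tag{20}$$

The two equations (19) contain the same noise. Eliminating it and using Lemma 1,
$$X^f=X^i+(1-g_i/g_f)\,\dot\phi_f*X^i+O(1/\kappa)\qquad\text{in }\|\cdot\|_i.\tag{21}$$
Here $\|X^i(t)\|_i\le C$, and $\dot\phi_f$ is integrable uniformly in $k$. So $nC_k(t,s)$ equals, up to $O(1/\kappa)$, the result of applying the linear map in Eq. (21) to both arguments of $(T/g_i)\phi_i(t-s)$.

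We evaluate this by Laplace transforms, now taken in $t$. Equation (6) reads $1/\hat\phi_g=z(1+g\hat\chi_0)$, so the map is multiplication by $\hat\phi_f/\hat\phi_i$. The double transform of $\phi(t-s)$ is $[\hat\phi(z)+\hat\phi(w)]/(z+w)$. Using $1/(g_i\hat\phi_i)=1/(g_f\hat\phi_f)+z(1/g_i-1/g_f)$, we find
$$\frac T{g_i}\,\frac{\hat\phi_f(z)\hat\phi_f(w)}{z+w}\Big[\frac1{\hat\phi_i(z)}+\frac1{\hat\phi_i(w)}\Big]=\frac T{g_f}\,\frac{\hat\phi_f(z)+\hat\phi_f(w)}{z+w}+\Big(\frac T{g_i}-\frac T{g_f}\Big)\hat\phi_f(z)\hat\phi_f(w).$$
Inverting the transforms and dividing by $n$ gives Eq. (7). This completes the proof of the theorem. ∎

***Analytical results.*** At equal times,
$$S_k(t)=S_f+(S_i-S_f)\,\phi_f(t)^2+O(L^{-1/160}).\tag{22}$$
The case $g_i=g_f$ of the theorem shows that $S_f\phi_f(t-s)$ is the equilibrium correlation function of $H_f$, to the same accuracy. The memory of $g_i$ in Eq. (7) drops below the error after a time of order $\ln L/(|k|v)$. The theorem holds up to the much longer time $L^{1/160}/(|k|v)$. In between, the density correlations of the isolated gas are those of the Gibbs state of $H_f$ at the initial temperature. The constancy of the condensate density, assumed in Ref. [3], holds at all times.

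The bath can be read off. The density response obeys $1/\chi=g+1/\chi_0$, so the cloud acts on the sound mode with the spectral density $J=-\mathrm{Im}(1/\chi_0)$, which does not depend on $g$. With $\nu$ the frequency in units of $|k|v$, Eq. (8) gives
$$\mathrm{Im}\,\chi_0=\sqrt{\frac\pi2}\,\frac1{T\lambda^3}\,\frac\nu{e^{\nu^2/2}-1},\qquad J\simeq\frac{\sqrt{2\pi}\,T}{n_0^2\lambda^3}\,\nu^3\quad(\nu\to0).$$

Since $\phi_f$ depends only on $|k|t$, the damping rate is proportional to $|k|$ and the quality factor is independent of $k$. By contrast, an Ohmic bath with a $k$-independent strength, as in the numerical examples of Ref. [3], overdamps the longest wavelengths. To reproduce weak damping at the rate found here, the parameter $\Gamma_k$ of that work must vanish linearly in $k$.

Consider finally small $g_f$, the limit $L\to\infty$ being taken first. We have
$$z^2\mathcal D(z)=z^2+\sqrt{2\pi}\,\sigma z+\alpha+\sigma z^2\hat r(z),$$
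with $\hat r$ analytic near $0$ and $\alpha,\sigma\propto g_f$. By the implicit function theorem there are two zeros near the origin. In physical units they lie at $-\gamma_k\pm i\omega_k$, where
$$\omega_k=|k|\sqrt{g_fn_0/m},\qquad\gamma_k=a_sT|k|,\qquad a_s=mg_f/4\pi,\tag{23}$$
up to relative errors $O(g_f)$. This is the rate of Szépfalusy and Kondor [7].

In the variable $\tau=\omega_kt$, the kernel of Eq. (6) is $\tau+2\gamma_k/\omega_k$ plus a remainder whose $L^1$ norm is $O(g_f)$. On bounded intervals of $\tau$ we therefore have
$$\phi_f(t)=e^{-\gamma_kt}\Big[\cos\omega_kt-\frac{\gamma_k}{\omega_k}\sin\omega_kt\Big]+O(g_f).$$
The limiting structure factor first reaches its extreme value $S_f$ at the first zero $t_1$ of $\phi_f$, where
$$\omega_kt_1=\frac\pi2-\frac{\gamma_k}{\omega_k}+O(g_f).\tag{24}$$
This is earlier than the Bogoliubov time $\pi/2\omega_k$, by a fraction that grows as $\sqrt{g_f}$.

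***Relation to experiment.*** An early first extremum after an upward quench was seen in Ref. [1] and attributed to the bath in Ref. [3]. Equation (24) produces such a shift without a fitted parameter, and the shift is larger when the final coupling is larger. Equation (22) also predicts that $(S_k-S_f)/(S_i-S_f)$ is nonnegative, independent of $g_i$, and a function of $|k|t$ alone.

The comparison with Ref. [1] is only qualitative, because that experiment is two dimensional and has short-range interactions. Our theorem concerns three dimensions, a range that diverges with $L$, and phonon energies far below $T$. Exchange and Beliaev processes vanish in this limit. For a true contact interaction at $T\gg gn_0$, the golden rule gives the rate in Eq. (23) multiplied by $3\pi/8$ [9]. We prove nothing about that case or about times beyond the stated window. The exponent $1/160$ has not been optimized, so the bound is asymptotic and gives no useful error bar at laboratory sizes.

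In summary, for a condensate with Kac-type interactions, the damping and equilibration of the structure factor follow from the Schrödinger equation of the isolated gas. This holds at every temperature $0<T<T_c$ and for repulsive quenches of any size, and the bath is the gas's own thermal cloud.
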